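\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{corollary*}{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{definition*}{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\newtheorem*{question*}{Question}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
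\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\depth}{depth}

\begin{document}
\title{Witt Cohen-Macaulayness for families of threefolds in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Baudin, Bernasconi and Posva asked whether the Witt Cohen-Macaulay property passes from the general fibre of a locally stable family to its special fibres, and left this open already for threefolds. We prove that, in any flat family over a curve, a fibre satisfying Serre's condition $S_j$ is Witt-$S_{j+1}$ whenever the general fibre is. This gives a positive answer for families of semi-log canonical threefolds in every characteristic.
\end{abstract}

\section{Introduction}

Let $f: X \to C$ be a flat family of varieties over a smooth curve. If one fibre of $f$ is Cohen-Macaulay then so is $f$ along that fibre, but a limit of Cohen-Macaulay varieties can fail to be Cohen-Macaulay. Over the complex numbers this failure does not occur in the families used to compactify moduli spaces. Koll\'ar and Kov\'acs \cite[Cor. 1.6]{KK20} proved that for locally stable families the Cohen-Macaulay condition is closed as well as open.

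In characteristic $p>0$ the singularities of the minimal model program have worse depth properties. Terminal singularities need not be Cohen-Macaulay, and Koll\'ar \cite{Kol23a} found stable limits that are not even $S_2$. One is thus led to look for a weaker notion of depth that does behave as in characteristic zero. Baudin \cite{Bau} proposed to replace the structure sheaf by the sheaves $W_r\cO$ of truncated Witt vectors and to ignore bounded $p$-torsion.

\begin{definition*}[{\cite[Def. 3.1]{BBP}}]
A scheme $Y$ of finite type over a perfect field of characteristic $p$ is Witt-$S_m$ if there is an integer $e$ such that
$$p^e H^i_y(W_r \cO_{Y,y}) = 0 \quad \text{for all } y \in Y,\ r \geq 1 \text{ and } i < \min\{m, \dim \cO_{Y,y}\}.$$
It is Witt Cohen-Macaulay (Witt-CM) if it is Witt-$S_m$ for all $m$.
\end{definition*}

Baudin showed that klt threefolds are Witt-CM. Baudin, Bernasconi and Posva \cite{BBP} then proved that a log canonical threefold is Witt-$S_3$ at the points that are not log canonical centres, and began the study of these conditions in families. They showed that being Witt-CM is not an open condition, and they asked whether it is closed.

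\begin{question*}[{\cite[Question 1.4]{BBP}}]
Let $f: X \to C$ be a locally stable family of varieties in characteristic $p>0$ whose general fibre is Witt-CM. Is every fibre of $f$ Witt-CM?
\end{question*}

They give a positive answer when $f$ is the relative cone over a smooth projective family, using crystalline cohomology \cite[Prop. 6.7]{BBP}, and they point out that the question is open even for families of threefolds. Our main result is the following.

\begin{theorem*}[\ref{thm-main}]
Let $C$ be a smooth curve over a perfect field of characteristic $p>0$ and let $f: X \to C$ be flat and of finite type, with fibres of pure dimension $n$. Suppose that infinitely many closed fibres of $f$ are Witt-$S_{j+1}$, where $j \geq 1$. Then every closed fibre that satisfies $S_j$ is Witt-$S_{j+1}$.
\end{theorem*}

We understand local stability as in \cite{Kol23b}, so that the fibres are semi-log canonical and, in particular, $S_2$. The case $j = 2$ then reads as follows.

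\begin{corollary*}[\ref{cor-stable}]
In a locally stable family of any dimension, if the general fibre is Witt-$S_3$ then all closed fibres are. In particular, the question has a positive answer for families of threefolds.
\end{corollary*}

There is no restriction on $p$, and the proof uses neither resolution of singularities nor the minimal model program. For fibres of dimension $n \geq 4$ we do not answer the question in full: we obtain a positive answer only for those that satisfy $S_{n-1}$. The paper \cite{BBP} also considers the larger class of locally demi-stable families, whose fibres need not be $S_2$. For such families of threefolds our theorem applies to the $S_2$ fibres only. Example \ref{ex-sharp} shows that these restrictions cannot be removed without a hypothesis on the singularities.

We now describe the proof. To a point $x$ of depth at least $j$ in the special fibre we attach, in Section \ref{scn-formal}, a formal group $G$ over $k[[t]]$. This is a local version of the construction of Artin and Mazur \cite{AM}, and for $j=2$ it is a relative, formal version of Boutot's local Picard scheme \cite{Bou}. The curves on the closed fibre of $G$ are given by the groups $H^j_x(W_r\cO)$. In Section \ref{scn-generic} we show that the Witt-$S_{j+1}$ condition on infinitely many fibres gives a single exponent that works for the generic fibre. In Section \ref{scn-special} we pass from the generic fibre of $G$ to its closed fibre. The difficulty in this step is that $G$ is in general neither flat nor smooth. We get around it by combining the fact that the coordinate ring of $G$ is noetherian with the observation, familiar from Drinfeld's rigidity lemma \cite[\S1.1]{Kat}, that multiplication by $p$ kills obstructions to lifting.

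The gain of one degree has a model in characteristic zero: by Greuel and Steenbrink \cite{GS}, the Milnor fibre of a smoothing of a normal isolated singularity has vanishing first Betti number. The case $j=2$ is also close in spirit to the Lefschetz theorem for local Picard groups of Bhatt and de Jong \cite{BdJ}.

Throughout the paper all rings have characteristic $p>0$ and the integer $j \geq 1$ is fixed. We write $[a]$ for the Teichm\"uller lift of $a$ and $V$ for the Verschiebung. If $X$ is a scheme over a base and $S$ is an algebra over that base, $X_S$ denotes the base change.

\section{Background}

\subsection{Local cohomology of Witt vectors} \label{subscn-witt}

Let $B$ be a ring and $\fa = (a_1, \dots, a_d)$ be an ideal. Since $W_r(B)[1/[a]] = W_r(B[1/a])$, the groups $H^i_\fa(W_rB)$ are computed by the \v{C}ech complex on $[a_1], \dots, [a_d]$. We will use the exact sequences
$$0 \to W_{r-1}B \xrightarrow{V} W_rB \to B \to 0 \qquad \text{and} \qquad 0 \to B \xrightarrow{V^{r-1}} W_rB \to W_{r-1}B \to 0.$$
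By induction on $r$ they show that a ring map that induces isomorphisms on all $H^i_\fa(B)$ does the same for $W_rB$. This applies to the completion of a noetherian ring along $\fa$. They also show that if $H^i_\fa(B) = 0$ for all $i<j$ then $H^i_\fa(W_rB) = 0$ for all $i<j$, and in this case they give exact sequences
\begin{gather}
0 \to H^j_\fa(W_{r-1}B) \xrightarrow{V} H^j_\fa(W_rB) \to H^j_\fa(B), \label{eqn-first} \\
0 \to H^j_\fa(B) \to H^j_\fa(W_rB) \to H^j_\fa(W_{r-1}B) \to H^{j+1}_\fa(B). \label{eqn-second}
\end{gather}

We also need the Artin-Hasse decomposition of big Witt vectors \cite[\S1]{Hes}. For every $N \geq 1$ there is an isomorphism of groups, natural in $B$,
\begin{equation} \label{eqn-big}
1 + TB[T]/(T^{N+1}) \ \cong \prod_{m \leq N,\ p \nmid m} W_{r(m)}(B), \qquad r(m) = \#\{i \geq 0 : mp^i \leq N\}.
\end{equation}
Every $W_r$ appears on the right-hand side for a suitable $N$.

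\subsection{Admissible and bounded points}

\begin{definition}
Let $Y$ be a scheme of finite type over a field $\kappa$. A closed point $y \in Y$ is admissible if $H^i_y(\cO_Y) = 0$ for $i<j$ and $H^j_y(\cO_Y)$ has finite dimension over $\kappa$. An arbitrary point $y \in Y$ is bounded if one power of $p$ kills $H^j_y(W_r\cO_{Y,y})$ for all $r$.
\end{definition}

The following consequence of local duality is standard.

\begin{lemma} \label{lemma-serre}
Suppose that $Y$ has pure dimension $n$ and satisfies $S_j$.
\begin{enumerate}[(a)]
\item If $n > j$ then every closed point of $Y$ is admissible.
\item There are only finitely many $y \in Y$ with $\dim \cO_{Y,y} > j$ and $H^j_y(\cO_{Y,y}) \neq 0$.
\end{enumerate}
\end{lemma}
\begin{proof}
We may assume that $Y$ is closed in $P = \A^D_\kappa$. Let $E^i = \Ext^{D-i}_P(\cO_Y, \cO_P)$. If the closure of a point $z$ has dimension $d$, then $H^{i-d}_z(\cO_{Y,z})$ is the Matlis dual of $E^i_z$. Suppose that $i<n$ and $z \in \Supp E^i$. Then $i - d < \dim \cO_{Y,z}$, so the condition $S_j$ forces $i - d \geq j$. Hence $\dim \Supp E^i \leq i - j$ for all $i<n$. Taking $i \leq j$ gives (a). A point as in (b), with closure of dimension $d$, lies in $\Supp E^{j+d}$ and has $j + d<n$. It is therefore one of the generic points of $\Supp E^{j+d}$.
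\end{proof}

\section{The formal group of an admissible point} \label{scn-formal}

\subsection{Definition and first properties}

Let $R$ be a field $\kappa$ or a power series ring $\kappa[[t]]$. Let $Y$ be a flat $R$-scheme of finite type and let $y$ be an admissible point of its closed fibre $Y_0$. By a test algebra we mean an artinian local $R$-algebra $(S, \fm_S)$ with residue field $\kappa$. Given a test algebra $S$, the multiplicative group $\cU_S := 1 + \fm_S \cO_{Y_S}$ is a Zariski sheaf on $Y_0$, and we set
$$G(S) := H^j_y(Y_0, \cU_S).$$

\begin{proposition} \label{prop-G}
The functor $G$ has the following properties.
\begin{enumerate}[(a)]
\item If $J \subseteq \fm_S$ is an ideal with $J^2 = 0$, then the kernel and the cokernel of $G(S) \to G(S/J)$ are killed by $p$.
\item It is pro-represented by a complete noetherian local $R$-algebra $\mathcal{A}$ with residue field $\kappa$.
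\item The kernel of $G(S[T]/(T^{N+1})) \to G(S)$ is naturally isomorphic to $\prod_{m \leq N,\, p \nmid m} H^j_y(W_{r(m)} \cO_{Y_S})$.
\end{enumerate}
\end{proposition}
\begin{proof}
For $J$ as in (a), flatness gives an exact sequence
$$0 \to \cO_{Y_S} \otimes_S J \to \cU_S \to \cU_{S/J} \to 0.$$
The first sheaf is killed by $p$, which proves (a). When $J$ has length one that sheaf is $\cO_{Y_0}$, so by induction on the length of $S$ we get $H^i_y(\cU_S) = 0$ for $i<j$.

Let $S' \to S$ and $S'' \to S$ be maps of test algebras, the first one surjective. Again by flatness, the sequence
$$0 \to \cU_{S' \times_S S''} \to \cU_{S'} \times \cU_{S''} \to \cU_S \to 0$$
is exact. Since $H^{j-1}_y(\cU_S) = 0$ we obtain $G(S' \times_S S'') = G(S') \times_{G(S)} G(S'')$. Moreover $G(\kappa) = 0$, and the tangent space $G(\kappa[\epsilon]) = H^j_y(\cO_{Y_0})$ is finite-dimensional. Schlessinger's criterion \cite[Thm. 2.11]{Sch} now gives (b).

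Finally, $\cU_{S[T]/(T^{N+1})}$ is the product of $\cU_S$ and $1 + T\cO_{Y_S}[T]/(T^{N+1})$, so (c) follows from (\ref{eqn-big}).
\end{proof}

For a complete noetherian local $R$-algebra $S$ with residue field $\kappa$ we set $G(S) := \varprojlim_a G(S/\fm_S^a)$, and we identify this group with the set of local $R$-algebra maps $\mathcal{A} \to S$. Let $\varepsilon: \mathcal{A} \to R$ be the zero element of $G(R)$ and let $I$ be its kernel. Multiplication by $p$ on $G$ is given by an endomorphism $\mu$ of $\mathcal{A}$, and we define
$$\fb_e := \mu^e(I)\mathcal{A}.$$
Thus an element $\xi \in G(S)$ satisfies $p^e \xi = 0$ if and only if $\xi(\fb_e) = 0$.

\begin{lemma} \label{lemma-square}
We have $\fb_{e+1} \subseteq \fb_e^2$ for all $e \geq 0$.
\end{lemma}
\begin{proof}
Let $S = \mathcal{A}/(I^2 + \fm_\mathcal{A}^a)$. The tautological element of $G(S)$ vanishes modulo the square-zero ideal $IS$, so it is killed by $p$ by Proposition \ref{prop-G}(a). As $a$ is arbitrary we get $\mu(I) \subseteq I^2$. Now apply $\mu^e$.
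\end{proof}

\subsection{Extension of the ground field}

Non-closed points will force us to work over imperfect fields. The next result allows us to return to algebraically closed ones.

\begin{proposition} \label{prop-field}
Let $y$ be an admissible point of a scheme $Y$ of finite type over a field $\kappa$, and let $G$ be its formal group. The following are equivalent.
\begin{enumerate}[(1)]
\item The point $y$ is bounded.
\item One has $\fb_e = 0$ for some $e$.
\item All points of $Y_{\bar\kappa}$ lying over $y$ are bounded.
\end{enumerate}
\end{proposition}
\begin{proof}
We use two facts about commutative formal groups over a field \cite[Ch. II]{Dem}. First, multiplication by $p^a$ factors through the $a$-th relative Frobenius. Second, over $\bar\kappa$ the ring $\mathcal{A}$ takes the form $\bar\kappa[[z_1, \dots, z_g, w_1, \dots, w_h]]/(w_1^{p^{a_1}}, \dots, w_h^{p^{a_h}})$.

Assume (1). Fix $a \geq \max a_i$ and let $\mathcal{A}' \subseteq \mathcal{A}$ be the image of the $a$-th relative Frobenius, so that $\mu^a(\mathcal{A}) \subseteq \mathcal{A}'$. Over $\bar\kappa$ the ring $\mathcal{A}'$ becomes $\bar\kappa[[z_1^{p^a}, \dots, z_g^{p^a}]]$. It has residue field $\kappa$ and the Hilbert function of a regular ring, so it is a power series ring over $\kappa$. By Proposition \ref{prop-G}(c), some $p^e$ kills $G(\kappa[[T]])$. Hence for every local $\kappa$-algebra map $\gamma: \mathcal{A}' \to \kappa[[T]]$ the element $\gamma \circ \mu^a \in G(\kappa[[T]])$ is killed by $p^e$, that is, $\gamma(\mu^{a+e}(I)) = 0$. A nonzero power series stays nonzero when its variables are replaced by suitable powers of $T$. Therefore $\mu^{a+e}(I) = 0$, which is (2).

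Assume (2). For a finite extension $\kappa'/\kappa$ the ring $S = \kappa \oplus T\kappa'[T]/(T^{N+1})$ is a test algebra, and by (\ref{eqn-big}) the group $G(S)$ is the product of the local cohomology groups of the sheaves $W_{r(m)}\cO_{Y_{\kappa'}}$ with support in the preimage of $y$. So $p^e$ kills all of these groups. Taking the colimit over $\kappa'$ gives (3).

Finally, the map from $H^j_y(W_r\cO_Y)$ to the corresponding group for $Y_{\bar\kappa}$ is injective. This is clear for $r = 1$ and follows in general from (\ref{eqn-first}). Thus (3) implies (1).
\end{proof}

\section{The generic fibre} \label{scn-generic}

The exponent in the definition of a bounded point may a priori vary with the fibre. In this section we show that it does not, and deduce a bound on the generic fibre.

\subsection{An explicit exponent} \label{subscn-exponent}

Let $Y$ be of finite type over an algebraically closed field $\Omega$ and let $Z \subseteq Y$ be a finite set of admissible points. Write $H_r = H^j_Z(W_r\cO_Y)$ and let $L_r$ be the image of $H_r$ in $H_1$. The $L_r$ form a decreasing chain of subspaces of the finite-dimensional vector space $H_1$.

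\begin{lemma} \label{lemma-exponent}
Suppose that $\dim L_r = g$ for all $r \geq \rho$, where $\rho \geq 1$. If the points of $Z$ are bounded then $p^{g + \rho}$ kills $H_r$ for all $r$.
\end{lemma}
\begin{proof}
Let $M = \varprojlim_r H_r$. The $W(\Omega)$-modules $H_r$ have finite length, so they satisfy the Mittag-Leffler condition, and the image of $M$ in $H_1$ is $L_\rho$. By (\ref{eqn-first}) we have an exact sequence
$$0 \to M \xrightarrow{V} M \to L_\rho \to 0,$$
and $\bigcap_r V^rM = 0$ because $V^rM$ maps to zero in $H_r$.

We claim that $p^gM = 0$. Let $M_i \subseteq M$ be the kernel of $p^i$. The images of the $M_i$ in $L_\rho$ form an increasing chain of subspaces, so $M_i$ and $M_{i+1}$ have the same image for some $i \leq g$. Since $V$ is injective, it follows that $M_{i+1} = M_i + VM_{i+1}$. Then $p^iM_{i+1} = V(p^iM_{i+1})$, and so $p^iM_{i+1} = 0$. Thus $M_{i+1} = M_i$, and $M_i$ contains all the $p$-power torsion of $M$. By hypothesis this is all of $M$, and the claim follows.

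If $r \geq \rho$ then, by (\ref{eqn-first}), each element of $H_r$ is the sum of an element coming from $M$ and an element of $VH_{r-1}$. By iterating we see that $H_r$ is generated by the image of $M$ and by $V^{r-\rho+1}H_{\rho-1}$. Since $p^r$ kills $H_r$ for every $r$, the lemma follows.
\end{proof}

\subsection{Spreading out}

We will use the following case of the generic freeness theorem for local cohomology \cite{Smi}. Let $R_0$ be a noetherian domain, let $B$ be a finitely generated $R_0$-algebra and let $\fa \subseteq B$ be an ideal such that $B/\fa$ is finite over $R_0$. Then, after inverting a nonzero element of $R_0$, all the $R_0$-modules $H^i_\fa(B)$ are free and $H^i_\fa(B \otimes_{R_0} S) = H^i_\fa(B) \otimes_{R_0} S$ for every $R_0$-algebra $S$.

\begin{proposition} \label{prop-generic}
Let $C = \Spec R_0$ be a smooth connected curve over an algebraically closed field $k$, let $X = \Spec B$ be flat and of finite type over $C$, and let $Z = V(\fa)$ be quasi-finite over $C$. Suppose that the points of $Z_s$ are admissible in $X_s$ for all closed $s \in C$, and bounded for infinitely many $s$. Then there is an integer $e$ such that
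$$p^e H^j_\fa(W_r(B \otimes_{R_0} L)) = 0$$
for all $r$ and all fields $L$ containing $R_0$.
\end{proposition}
\begin{proof}
After shrinking $C$ we may assume that $Z$ is finite over $C$ and that the conclusion of the generic freeness theorem holds. By looking at a closed fibre we see that $H^i_\fa(B) = 0$ for $i<j$ and that $H^j_\fa(B)$ has finite rank.

We first claim that the functor $\cH_r(S) := H^j_\fa(W_r(B \otimes_{R_0} S))$ is represented by an affine group scheme of finite type over $R_0$. For $r=1$ it is a vector group. By (\ref{eqn-second}) we have natural exact sequences
$$0 \to \cH_1(S) \to \cH_r(S) \to \cH_{r-1}(S) \to H^{j+1}_\fa(B) \otimes_{R_0} S.$$
Suppose that $\cH_{r-1} = \Spec Q$. Write the image of the universal element in $H^{j+1}_\fa(B) \otimes_{R_0} Q$ in terms of a basis of $H^{j+1}_\fa(B)$, and let $Q'$ be the quotient of $Q$ by its coordinates. An element of $\cH_{r-1}(S)$ lifts to $\cH_r(S)$ if and only if the corresponding map $Q \to S$ factors through $Q'$. Choosing a lift of the universal element over $Q'$ thus identifies $\cH_r$ with $\Spec Q' \times \cH_1$. This proves the claim.

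For $s \in C$ let $d_s(r)$ be the dimension of the fibre of $\cH_r$ over $s$, with $d_s(0) = 0$. By (\ref{eqn-first}), the difference $d_s(r) - d_s(r-1)$ is the dimension of the space $L_r$ attached in Subsection \ref{subscn-exponent} to the geometric fibre over $s$. In particular it is non-increasing in $r$. Let $\eta$ be the generic point of $C$ and choose $\rho$ and $g$ such that $d_\eta(r) - d_\eta(r-1) = g$ for all $r \geq \rho$.

Fibre dimension is upper semicontinuous along the identity section of $\cH_r$. Hence $d_s(r) \geq d_\eta(r)$ for all $s$ and $r$, and for all but finitely many $s$ we have equality whenever $r \leq \rho$. For such $s$ we have $d_s(r) - d_s(r-1) \leq g$ for $r \geq \rho$. A strict inequality would give $d_s(r) < d_\eta(r)$, so in fact $d_s(r) - d_s(r-1) = g$ for all $r \geq \rho$.

Let $e = g + \rho$. By Lemma \ref{lemma-exponent} there are infinitely many closed $s$ such that $p^e$ kills the group of closed points of the fibre of $\cH_r$ over $s$. The complement in $\cH_r$ of the kernel of $p^e$ is open. Its image in $C$ is constructible and misses infinitely many points, so it misses $\eta$. Therefore $p^e$ kills $\cH_r(L)$ for every field $L$ containing $R_0$.
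\end{proof}

\section{The special fibre} \label{scn-special}

\subsection{Formal groups over a discrete valuation ring}

In this subsection $k$ is algebraically closed, $R = k[[t]]$, $K = k((t))$ and $G$ is a formal group over $R$ as in Section \ref{scn-formal}. Given a finite extension $L/K$ we write $R_L$ for the integral closure of $R$ in $L$. It is finite over $R$, and it is a complete discrete valuation ring with residue field $k$.

\begin{proposition} \label{prop-dvr}
Suppose that there is an integer $e$ such that $p^e$ kills the kernel of
$$G(R_L[T]/(T^{N+1})) \to G(R_L)$$
for all finite extensions $L/K$ and all $N$. Then one power of $p$ kills $G(S)$ for all test algebras $S$ in which $t = 0$.
\end{proposition}
\begin{proof}
Each maximal ideal of $\mathcal{A}[1/t]$ contracts to a prime $\fg$ of $\mathcal{A}$ for which $\mathcal{A}/\fg$ is finite over $R$. This prime is the kernel of some $\xi \in G(R_L)$.

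\emph{Step 1. Suppose that $\xi \in G(R_L)$ has kernel $\fg$ and that $p^m\xi = 0$, where $m \geq e$. Then $\fb_m\mathcal{A}_\fg$ is nilpotent.}

Suppose that $u \in \fb_m$ is not nilpotent in $\mathcal{A}_\fg$. For each $a$ let $D_a$ be the local factor of the artinian ring $\mathcal{A}_\fg/\fg^a\mathcal{A}_\fg \otimes_K \bar K$ that corresponds to $\xi$. Then $D = \varprojlim_a D_a$ is a complete noetherian local $\bar K$-algebra with residue field $\bar K$. The maps $\mathcal{A}_\fg/\fg^a\mathcal{A}_\fg \to D_a$ are faithfully flat, so $\mathcal{A}_\fg$ embeds in $D$ and $u$ is not nilpotent in $D$. Hence there is a local $\bar K$-algebra map $D \to \bar K[[T]]$ that does not kill $u$: one normalizes a suitable quotient domain of dimension at most one. By truncating we get an $R$-algebra map
$$\delta: \mathcal{A} \to \bar K[T]/(T^{N+1})$$
that reduces to $\xi$ modulo $T$ and has $\delta(u) \neq 0$. It factors through $\mathcal{A}/\fg^{N+1}$, which is a finite $R$-module. So, after enlarging $L$ and substituting $t^bT$ for $T$ with $b$ large, we may assume that $\delta$ takes values in $R_L[T]/(T^{N+1})$. Now $p^e(\delta - \xi) = 0$ by hypothesis, and therefore $p^m\delta = 0$. This contradicts $\delta(u) \neq 0$.

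\emph{Step 2. Every $\xi \in G(R_L)$ is killed by a power of $p$.}

By Step 1, applied to $\varepsilon$, there is some $h \in \mathcal{A}$ with $\varepsilon(h) \neq 0$ such that $h\fb_e$ is nilpotent. So $p^e$ kills every element of $G(R_L)$ that does not vanish on $h$. By Lemma \ref{lemma-square}, the map $p^m\xi = \xi \circ \mu^m$ sends $I$ into the $2^m$-th power of the maximal ideal of $R_L$. It follows that $(p^m\xi)(h)$ converges to $\varepsilon(h)$, and so it is nonzero for $m$ large. For such $m$ we get $p^{m+e}\xi = 0$.

\emph{Step 3. Conclusion.}

Each of the finitely many minimal primes of $\mathcal{A}[1/t]$ lies in a maximal ideal. By Steps 1 and 2, the ideal $\fb_m\mathcal{A}[1/t]$ is thus nilpotent for $m$ large, and by Lemma \ref{lemma-square} it is zero after increasing $m$. Since $\mathcal{A}$ is noetherian, we have $t^a\fb_m = 0$ for some $a$.

Let $S$ be a test algebra in which $t=0$ and let $\xi \in G(S)$. The map $S[t]/(t^{a+1}) \to S$ is a composition of $a$ square-zero extensions of test algebras. By Proposition \ref{prop-G}(a), $p^a\xi$ lifts to an $R$-algebra map $\zeta: \mathcal{A} \to S[t]/(t^{a+1})$. From $t^a\zeta(\fb_m) = 0$ we get $\zeta(\fb_m) \subseteq (t)$. Hence $p^a\xi$ vanishes on $\fb_m$, which means that $p^{a+m}\xi = 0$.
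\end{proof}

\subsection{Specialization of Witt depth}

We first treat closed points, over an arbitrary field. The proof uses a lemma from the appendix (Section \ref{scn-appendix}).

\begin{theorem} \label{thm-closed}
Let $C$ be a smooth curve over a field $\kappa$ and let $f: X \to C$ be flat and of finite type. Suppose that for infinitely many closed $s \in C$ all closed points of $X_s$ are bounded. Then every admissible point $x$ of a closed fibre $X_c$ is bounded.
\end{theorem}
\begin{proof}
We are free to replace $X$ by a neighbourhood of $x$, so we may assume that $X$ is closed in $P = \A^D_\kappa$. Let $E^i = \Ext^{D-i}_P(\cO_X, \cO_P)$. Since $\depth \cO_{X,x} \geq j+1$, after shrinking $X$ we have $E^i = 0$ for $i \leq j$. Let $Z = \Supp E^{j+1}$. If $y$ is a closed point of a fibre $X_s$ and $t_s$ is a uniformizer at $s$, then $\depth \cO_{X_s,y} \geq j$ and $H^j_y(\cO_{X_s})$ is the Matlis dual of $E^{j+1}_y/t_sE^{j+1}_y$.

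If $x \notin Z$ then $H^j_x(W_r\cO_{X_c}) = 0$ for all $r$ and we are done. Otherwise $x$ is isolated in $Z_c$, because it is admissible. After shrinking $X$ again we may assume that $Z_c = \{x\}$ and that every component of $Z$ contains $x$. Then $Z$ is quasi-finite over $C$, and so all closed points of all closed fibres are admissible. By Proposition \ref{prop-field} we may now replace $\kappa$ by its algebraic closure $k$. Shrinking once more, we arrange that $C = \Spec R_0$ is connected, $X = \Spec B$, $Z = V(\fa)$ and $Z_c = \{x\}$. Let $e$ be given by Proposition \ref{prop-generic}.

Let $R = k[[t]]$ be the complete local ring of $C$ at $c$ and let $G$ be the formal group of $x \in X_R$. We check the hypothesis of Proposition \ref{prop-dvr}. Fix a finite extension $L$ of $K = k((t))$ and let $A = \widehat{\cO}_{X,x} \otimes_R R_L$, a complete local ring with maximal ideal $\fm$. By Proposition \ref{prop-G}(c) it suffices to show that
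\begin{equation} \label{eqn-goal}
p^e \cdot \varprojlim_a H^j_\fm(W_r(A/t^a)) = 0 \quad \text{for all } r.
\end{equation}

Since $A$ is complete and $F$-finite, $\Lambda = W_r(A)$ is a complete noetherian local ring (see the appendix of \cite{LZ}). The element $[t]$ is a nonzerodivisor on $\Lambda$. We have $\depth A \geq j+1$, and a power of $\fa$ kills $H^{j+1}_\fm(A)$ by the choice of $Z$. The $V$-filtration shows that $\Lambda$ inherits both properties, where $\fa$ is replaced by the ideal generated by the Teichm\"uller lifts of a set of generators. Lemma \ref{lemma-appendix} therefore applies to $\Lambda$ and $[t]$. As
$$W_r(t^{p^{r-1}a}A) \subseteq [t]^a\Lambda \subseteq W_r(t^aA),$$
it shows that the limit in (\ref{eqn-goal}) is the $[t]$-adic completion of $H^j_\fa(W_rA)$, and that $[t]$ is injective on $H^j_\fa(W_rA)$.

The scheme $Z_{R_L}$ is quasi-finite over the complete ring $R_L$. It is thus a disjoint union $Z^0 \sqcup Z^1$, where $Z^0$ is finite over $R_L$ with closed point $x$ and $Z^1$ lies in the generic fibre. The completion of $B \otimes_{R_0} R_L$ along $Z^0$ is $A$. We obtain
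$$H^j_\fa(W_rA) = H^j_{Z^0}(W_r(B \otimes_{R_0} R_L)) \subseteq H^j_{Z^0}(W_r(B \otimes_{R_0} L)).$$
The last group is a direct summand of $H^j_\fa(W_r(B \otimes_{R_0} L))$, which is killed by $p^e$. This proves (\ref{eqn-goal}).

By Proposition \ref{prop-dvr}, one power of $p$ kills $G(k[T]/(T^{N+1}))$ for all $N$. By Proposition \ref{prop-G}(c), the point $x$ is bounded.
\end{proof}

\begin{theorem} \label{thm-main}
Let $C$ be a smooth curve over a perfect field $k$ and let $f: X \to C$ be flat and of finite type, with fibres of pure dimension $n$. Suppose that infinitely many closed fibres of $f$ are Witt-$S_{j+1}$. Then every closed fibre $X_c$ that satisfies $S_j$ is Witt-$S_{j+1}$.
\end{theorem}
\begin{proof}
For $x \in X_c$ and $i < \min\{j, \dim \cO_{X_c,x}\}$ we have $H^i_x(W_r\cO_{X_c,x}) = 0$ for all $r$. By Lemma \ref{lemma-serre}(b), the same holds for $i = j$ at all but finitely many of the points with $\dim \cO_{X_c,x} > j$. So it suffices to show that each such point $x$ is bounded.

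Let $m$ be the dimension of the closure of $x$, so that $n - m > j$. After shrinking $X$ we can choose a morphism $u: X \to \A^m_k$ that sends $x$ to the generic point. Let $\kappa$ be the function field of $\A^m_k$ and let $X'$ be the generic fibre of $u$. It comes with a morphism $X' \to C_\kappa$. For a closed point $s \in C$, the fibre $X'_s$ of this morphism over the closed point $s_\kappa$ is the generic fibre of $X_s \to \A^m_k$. Its local rings are local rings of $X_s$, and it is empty or of pure dimension $n-m$ over $\kappa$.

It follows that all closed points of $X'_s$ are bounded whenever $X_s$ is Witt-$S_{j+1}$. The point $x$ is closed in $X'_c$, and it is admissible by Lemma \ref{lemma-serre}(a). Finally, a uniformizer at $c$ is a nonzerodivisor on $\cO_{X',x} = \cO_{X,x}$, so $X' \to C_\kappa$ is flat in a neighbourhood of $x$. By Theorem \ref{thm-closed}, $x$ is bounded.
\end{proof}

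\begin{corollary} \label{cor-stable}
Let $f: X \to C$ be a locally stable family of relative dimension $n$ over a smooth curve over a perfect field.
\begin{enumerate}[(a)]
\item If the general fibre is Witt-$S_3$ then every closed fibre is Witt-$S_3$.
\item If the general fibre is Witt-CM then every closed fibre that satisfies $S_{n-1}$ is Witt-CM. For $n = 3$ this applies to all closed fibres.
\end{enumerate}
\end{corollary}
\begin{proof}
Semi-log canonical varieties are $S_2$, and in dimension $n$ the conditions Witt-$S_n$ and Witt-CM coincide. Apply Theorem \ref{thm-main} with $j = 2$ and with $j = n-1$.
\end{proof}

\subsection{Examples}

\begin{example}
The normal cone over a supersingular abelian surface is Cohen-Macaulay up to Frobenius nilpotence, but it is not Witt-CM \cite[Rmk. 3.5(c)]{BBP}. By Theorem \ref{thm-main}, in any flat family of threefolds over a curve that contains this cone as a fibre, only finitely many closed fibres are Witt-CM. In particular the cone has no Cohen-Macaulay deformation.
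\end{example}

\begin{example} \label{ex-sharp}
Theorem \ref{thm-main} cannot gain two degrees. Let $k$ be algebraically closed, let $n \geq 3$ and let $Y \subseteq \PP^{n-1}$ be a general hypersurface of degree $n$, so that Frobenius is bijective on $H^{n-2}(Y, \cO_Y) \cong k$. Let
$$A = \bigoplus_{m \geq 0} H^0(Y \times \PP^2, \cO(m,m)),$$
a ring of dimension $n+1$ with homogeneous maximal ideal $\fm$. By the K\"unneth formula, the only nonzero $H^i_\fm(A)$ with $i \leq n$ is $H^{n-1}_\fm(A) = H^{n-2}(Y, \cO_Y)$, which lies in degree zero. Let $\alpha$ be a generator. A general linear form $t$ defines a flat morphism $\Spec A \to \A^1$ whose fibres over nonzero points are smooth. The fibre $\Spec A/t$ is smooth away from the vertex and has depth $n-2$ there, so it satisfies $S_{n-2}$. We claim that it is not Witt-$S_n$.

Since $H^n_\fm(A) = 0$, the class $\alpha$ lifts to some $\alpha_r \in H^{n-1}_\fm(W_rA)$, and $p^{r-1}\alpha_r = V^{r-1}F^{r-1}\alpha$. Since $t\alpha = 0$, the group $H^{n-1}_\fm(A)$ embeds in $H^{n-1}_\fm(A/t)$. If the image of $p^{r-1}\alpha_r$ in $H^{n-1}_\fm(W_r(A/t))$ were zero, then $F^{r-1}\alpha$ would lie in the image of the connecting map
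$$H^{n-2}_\fm(W_{r-1}(A/t)) \to H^{n-1}_\fm(A/t),$$
which commutes with Frobenius. But $H^{n-2}_\fm(A/t)$ is concentrated in degree one, so Frobenius is nilpotent on the source of this map, while it is not nilpotent on $\alpha$. Hence no power of $p$ kills all the groups $H^{n-1}_\fm(W_r(A/t))$.
\end{example}

\subsection{Open questions}

By Example \ref{ex-sharp}, any approach to the remaining cases has to use the log canonical hypothesis, which plays no role above.

\begin{question}
Let $f$ be a locally stable family of fourfolds whose general fibre is Witt-CM. Are the fibres that fail $S_3$ also Witt-CM?
\end{question}

\begin{question}
Let $f$ be a locally demi-stable family of threefolds whose general fibre is Witt-CM. Its closed fibres are $S_2$ up to universal homeomorphism by \cite[Thm. C]{BBP}. Are those that are not $S_2$ also Witt-CM?
\end{question}

\section{Appendix on torsion in local cohomology} \label{scn-appendix}

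\begin{lemma} \label{lemma-appendix}
Let $(\Lambda, \fm)$ be a complete noetherian local ring, let $t \in \fm$ be a nonzerodivisor and let $\fa$ be an ideal such that $\fa + (t)$ is $\fm$-primary. Suppose that $\depth \Lambda \geq j+1$ and that a power of $\fa$ kills $H^{j+1}_\fm(\Lambda)$. Then:
\begin{enumerate}[(a)]
\item The element $t$ is injective on $H^j_\fa(\Lambda)$.
\item One power of $t$ kills all the $t$-power torsion of $H^{j+1}_\fa(\Lambda)$.
\item The limit $\varprojlim_a H^j_\fm(\Lambda/t^a)$ is the $t$-adic completion of $H^j_\fa(\Lambda)$.
\end{enumerate}
\end{lemma}
\begin{proof}
For any complex $P$ there is a triangle $R\Gamma_\fm(P) \to R\Gamma_\fa(P) \to R\Gamma_\fa(P)[1/t]$. So the $t$-power torsion of $H^i_\fa(P)$ is the image of $H^i_\fm(P)$. This gives (a).

Let $D$ be a normalized dualizing complex for $\Lambda$. By local duality, $D$ has no cohomology in degrees above $-j-1$, and $E = H^{-j-1}(D)$ is killed by a power of $\fa$. Applying $R\Hom(-, D)$ to the triangle $\tau_{\leq -j-2}D \to D \to E[j+1]$ gives a triangle
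$$Q \to \Lambda \to P, \qquad Q = R\Hom(E, D)[-j-1], \quad P = R\Hom(\tau_{\leq -j-2}D, D).$$
Local duality also gives $H^{j+1}_\fm(P) = 0$, so $H^{j+1}_\fa(P)$ has no $t$-torsion. The cohomology modules of $Q$ are finitely generated and killed by a power of $\fa$, so $R\Gamma_\fa(Q) = Q$. The $t$-power torsion of $H^{j+1}_\fa(\Lambda)$ is therefore contained in the image of the finitely generated module $H^{j+1}(Q)$, and (b) follows.

For (c), we have $H^j_\fm(\Lambda/t^a) = H^j_\fa(\Lambda/t^a)$ and exact sequences
$$0 \to H^j_\fa(\Lambda)/t^a \to H^j_\fa(\Lambda/t^a) \to (0 :_{H^{j+1}_\fa(\Lambda)} t^a) \to 0.$$
The transition maps on the right-hand terms are given by multiplication by $t$, so by (b) their inverse limit is zero.
\end{proof}

\end{document}
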